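\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\parskip=\medskipamount

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}

\title{Invariant laws of the Bercovici-Pata bijection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L54; Secondary 60E07}

\begin{document}

\begin{abstract}
The Bercovici-Pata bijection $\Lambda$ between classically and freely infinitely divisible laws fixes the Cauchy distributions. We show that the Cauchy type is not the only non-degenerate type preserved by $\Lambda$: for every sufficiently large $c$, there is a symmetric law whose image under $\Lambda$ is its own dilation by $c$. The classical and free domains of partial attraction of such a law coincide. The dilation cannot be removed, since every non-degenerate symmetric fixed point of $\Lambda$ is a Cauchy law. On the circle, in contrast, we construct exact fixed points other than the Poisson kernels.
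\end{abstract}

\maketitle

\section{Introduction}

Limit theorems for sums of independent and of freely independent random variables have the same form. In both theories, the possible limits are the infinitely divisible laws, and the two classes $\mc{ID}^\ast$ and $\mc{ID}^\boxplus$ of such laws are parametrized by the same L\'evy-Khinchin pairs. Matching the pairs gives a bijection $\Lambda : \mc{ID}^\ast \rightarrow \mc{ID}^\boxplus$. Bercovici and Pata \cite{BP} proved that for any probability measures $\rho_n$ and integers $k_n \uparrow \infty$,
\begin{equation}
\label{BP}
\rho_n^{\ast k_n} \rightarrow \mu \quad \Longleftrightarrow \quad \rho_n^{\boxplus k_n} \rightarrow \Lambda(\mu).
\end{equation}
The two limits usually look quite different. The normal law is sent to the semicircle law, and the Poisson law to the Marchenko-Pastur law. The well-known exceptions are the point masses and the Cauchy laws, which are fixed by $\Lambda$.

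Is the Cauchy law the only non-degenerate one which plays the same role in both theories? A limit of normalized sums is determined only up to an affine change of variable, and $\Lambda$ commutes with such changes \cite{BNT02}. So the question can be asked for types as well as for individual laws.

\begin{Defn}
Denote by $D_c \mu$ the image of $\mu$ under $x \mapsto c x$. A law $\mu \in \mc{ID}^\ast$ is of \emph{invariant type} if $\Lambda(\mu) = (D_c \mu) \ast \delta_a$ for some $c > 0$ and $a \in \mf{R}$. It is a \emph{fixed point} if $\Lambda(\mu) = \mu$.
\end{Defn}

The closest earlier result is due to Arizmendi and Hasebe. In Theorem A.2 of \cite{AH}, they showed that the point masses and the Cauchy laws are the only fixed points of the \emph{Boolean}-to-free bijection. Their proof is based on iterating an analytic self-map of the half-plane, and uses the fact that both convolutions are described by Cauchy transforms. For $\Lambda$ itself, we know of no earlier non-degenerate example other than the Cauchy law, and of no characterization of it. A law of invariant type has to belong to $\mc{ID}^\ast \cap \mc{ID}^\boxplus$. Membership in this intersection is already delicate; see \cite{BBLS} for the normal law and \cite{HSW} for free stable laws.

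We answer the question about types in the negative, and also solve the fixed point problem for symmetric laws and its existence version on the circle.
\begin{itemize}
\item
For every sufficiently large $c$, there is a non-degenerate symmetric $\mu \in \mc{ID}^\ast$ with $\Lambda(\mu) = D_c \mu$ (Theorem~\ref{Thm:Types}). So there is a continuum of invariant types.
\item
For a non-degenerate symmetric law, $\Lambda(\mu) = D_c \mu$ forces $c \geq 1$, and $c = 1$ characterizes the Cauchy law (Theorem~\ref{Thm:Symmetric}). A non-degenerate fixed point can be neither supported on a half-line nor attracted to a stable law other than the Cauchy law (Theorem~\ref{Thm:Other}).
\item
The multiplicative Bercovici-Pata map on the circle has fixed points other than the point masses and the Poisson kernels (Theorem~\ref{Thm:Circle}).
\end{itemize}
Two questions are left open: whether $\Lambda$ has a fixed point on the line with no center of symmetry, and whether every $c > 1$ occurs in the first statement.

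Notation is collected in Section~\ref{Section:Background}. In Section~\ref{Section:Formula}, we express the characteristic function of $\Lambda(\mu)$ through that of $\mu$. Section~\ref{Section:Types} contains the construction of invariant types. Section~\ref{Section:Fixed} treats fixed points, first on the line and then on the circle.

\section{Background}
\label{Section:Background}

\subsection{Transforms on the line}

For a probability measure $\mu$ on $\mf{R}$, write
\[
\widehat{\mu}(t) = \int_{\mf{R}} e^{-itx} \,d\mu(x), \quad G_\mu(z) = \int_{\mf{R}} \frac{d\mu(x)}{z - x}, \quad F_\mu = \frac{1}{G_\mu}.
\]
Let $Lf(w) = \int_0^\infty e^{-wt} f(t) \,dt$ be the Laplace transform, so that $L\widehat{\mu}(s) = i G_\mu(is)$ for $\re s > 0$. If $\mu \in \mc{ID}^\ast$, then $\widehat{\mu}(t) = e^{-h(t)}$, where
\begin{equation}
\label{LK}
h(t) = i \alpha t + \int_{\mf{R}} \left( 1 - e^{-itx} - \frac{itx}{1 + x^2} \right) \frac{1 + x^2}{x^2} \,d\tau(x)
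\end{equation}
for a real $\alpha$ and a finite measure $\tau$. We call $h$, restricted to $t \geq 0$, the \emph{exponent} of $\mu$. It is continuous, $h(0) = 0$, $\re h \geq 0$, and $\abs{h(t)} \leq 2 (1 + t^2) \max_{[0,1]} \abs{h}$. It is real exactly when $\mu$ is symmetric. By \cite{BV93}, there is a unique law $\rho = \Lambda(\mu)$ such that
\begin{equation}
\label{Free-LK}
F_\rho(z) + \phi_\rho(F_\rho(z)) = z, \quad \text{where} \quad \phi_\rho(z) = \alpha + \int_{\mf{R}} \frac{1 + xz}{z - x} \,d\tau(x), \quad z \in \mf{C}^+.
\end{equation}
The function $\phi_\rho$ is the Voiculescu transform of $\rho$.

\subsection{Transforms on the circle}

For a probability measure $\nu$ on $\mf{T}$ with non-zero mean, define $\eta_\nu$ and $\Sigma_\nu$ near zero by
\[
\frac{1}{1 - \eta_\nu(z)} = \int_{\mf{T}} \frac{d\nu(\zeta)}{1 - z \zeta}, \quad \Sigma_\nu(z) = \frac{\eta_\nu^{-1}(z)}{z}.
\]
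A point $\gamma \in \mf{T}$ and a finite measure $\sigma$ on $\mf{T}$ determine a classically infinitely divisible law $\nu_\circledast^{\gamma, \sigma}$ and a freely infinitely divisible law $\nu_\boxtimes^{\gamma, \sigma}$ through
\begin{align}
\label{Circle-classical}
\int_{\mf{T}} \zeta^n \,d\nu_\circledast^{\gamma, \sigma}(\zeta) & = \gamma^n \exp \left( \int_{\mf{T}} \frac{\zeta^n - 1 - i n \im \zeta}{1 - \re \zeta} \,d\sigma(\zeta) \right), \\
\label{Circle-free}
\Sigma_{\nu_\boxtimes^{\gamma, \sigma}}(z) & = \gamma^{-1} \exp \left( \int_{\mf{T}} \frac{1 + \zeta z}{1 - \zeta z} \,d\sigma(\zeta) \right).
\end{align}
See \cite{BV92,BW}; we normalize $\gamma$ so that the two laws have the same mean. The multiplicative Bercovici-Pata map is $\nu_\boxtimes^{\gamma, \sigma} \mapsto \nu_\circledast^{\gamma, \sigma}$. It fixes the laws with constant $\Sigma$, which are the point masses and the Poisson kernels.

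Let $W(\rho)$ be the image of a law $\rho$ on $\mf{R}$ under $x \mapsto e^{-ix}$. Anshelevich and Arizmendi \cite{AA} proved that if $F_\rho(z + 2 \pi) = F_\rho(z) + 2 \pi$, then for large $\im z$,
\begin{equation}
\label{Wrapping}
\Sigma_{W(\rho)}(e^{iz}) = \exp(i \phi_\rho(z)).
\end{equation}

\section{The characteristic function of $\Lambda(\mu)$}
\label{Section:Formula}

\begin{Defn}
For $\mu \in \mc{ID}^\ast$ with exponent $h$, and for $t \geq 0$, $\re w > 0$, denote
\[
M_h(t) = \widehat{\Lambda(\mu)}(t), \quad \beta(w) = w^2 Lh(w), \quad H(w) = w - \beta(w).
\]
\end{Defn}

The first identity in the next lemma is known, see \cite{BNT04,Jurek}.

\begin{Lemma}
\label{Lemma:H}
We have $\beta(w) = i \phi_{\Lambda(\mu)}(iw)$, and so $\re \beta \geq 0$. For $\re s > 0$, the equation $H(w) = s$ has exactly one solution with $\re w > 0$, namely $\Omega(s) = 1 / LM_h(s)$.
\end{Lemma}

\begin{proof}
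By \eqref{LK} and \eqref{Free-LK}, both sides of the first identity equal $i \alpha + \int \frac{1 + iwx}{w + ix} \,d\tau(x)$. Since $\Omega(s) = -i F_{\Lambda(\mu)}(is)$, equation \eqref{Free-LK} says that $H(\Omega(s)) = s$. Finally, $w \mapsto s + \beta(w)$ is a self-map of the right half-plane other than the identity, and so has at most one fixed point.
\end{proof}

We will use the following continuous form of Lagrange inversion.

\begin{Prop}
For all $t > 0$ and $a > 0$,
\begin{equation}
\label{Contour}
M_h(t) = \frac{1}{2 \pi i t} \int_{\re w = a} e^{t H(w)} \,\frac{dw}{w^2}.
\end{equation}
\end{Prop}

\begin{proof}
Since $\re H(w) \leq \re w$, the right-hand side multiplied by $t$ is continuous and $O(e^{at})$. Its Laplace transform at $s > a$ is
\[
\frac{1}{2 \pi i} \int_{\re w = a} \frac{dw}{w^2 (s - H(w))}.
\]
By Lemma~\ref{Lemma:H}, the set where $\abs{H(w) - s} \leq s/2$ is the image of a closed disk under $\Omega$, and so is compact. Thus the integrand is $O(\abs{w}^{-2})$ at infinity, and we may close the contour to the right. The only pole is $\Omega(s)$, whose real part is at least $s$. We obtain $\Omega'(s) / \Omega(s)^2 = - (LM_h)'(s)$, which is the Laplace transform of $t M_h(t)$.
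\end{proof}

By a \emph{concave exponent} we mean a continuous, non-decreasing, concave function $h$ on $[0, \infty)$ with $h(0) = 0$. P\'olya's criterion (Chapter XV of \cite{Feller}), applied to all positive multiples of $h$, shows that it is the exponent of a symmetric infinitely divisible law. Let $b = \lim_{t \rightarrow \infty} h(t)/t$, and let $\kappa$ be the positive measure $-h''$ on $(0, \infty)$. Then
\begin{equation}
\label{Bernstein}
h(t) = bt + \int_0^\infty \min(t, u) \,d\kappa(u), \quad \beta(w) = b + \int_0^\infty (1 - e^{-wu}) \,d\kappa(u).
\end{equation}

\begin{Cor}
\label{Cor:Causal}
Let $h$ be a concave exponent, $(S_t)$ the driftless subordinator with L\'evy measure $\kappa$, and $X_t = t - S_t$. Then
\[
M_h(t) = t^{-1} e^{-bt} \, \mf{E} (X_t)_+.
\]
In particular, $M_h(t)$ depends only on the restriction of $h$ to $[0, t]$.
\end{Cor}

\begin{proof}
In \eqref{Contour}, use $e^{t H(w)} = e^{-bt} \mf{E} e^{w X_t}$ and $\frac{1}{2 \pi i} \int_{\re w = a} e^{wx} w^{-2} \,dw = x_+$. A jump of size at least $t$ makes $(X_t)_+$ vanish. So $M_h(t)$ depends only on the restriction of $\kappa$ to $(0,t)$ and on $b + \kappa([t, \infty)) = h'(t-)$.
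\end{proof}

The quantity $t^{-1} \mf{E}(X_t)_+$ is the one appearing in the ballot theorem of Tak\'acs \cite{Takacs}.

\section{Invariant types}
\label{Section:Types}

We need to solve the equation $e^{-h(ct)} = M_h(t)$. If $h$ varies slowly and $h < 1$, then $M_h$ is close to $1 - h$, and the equation is close to $h(ct) = f(h(t))$, where
\[
f(y) = - \log(1 - y).
\]
We first use this observation to solve the equation on an initial interval. Corollary~\ref{Cor:Causal} then determines $h$ on the whole half-line, and it remains to show that $h$ stays concave.

Throughout this section, a dot denotes the operator $t \frac{d}{dt}$. Note that $t^2 h'' = \ddot{h} - \dot{h}$.

\subsection{The class $\mc{V}$}

Since $(1 - y) f(y)^2 = y^2 (1 + O(y^2))$, the constant
\[
C_0 = \sup_{0 < y \leq 0.9} \frac{1}{y^2} \abs{\log \frac{y^2}{(1 - y) f(y)^2}}
\]
is finite. Let $K = 7 (C_0 + 1)$ and $K' = 63 e^K$. Below, $C$ and the constants implied by $O(\cdot)$ are absolute, and $\eps > 0$ is smaller than a sufficiently small absolute constant.

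\begin{Defn}
$\mc{V}$ is the set of Lipschitz functions $v$ on $[0,2]$ such that
\[
\eps y^2 e^{-K \sqrt{y}} \leq v(y) \leq \eps y^2 e^{K \sqrt{y}}, \quad \abs{v'(y)} \leq K' \eps y \quad \text{a.e.}
\]
For $v \in \mc{V}$, set $v(y) = v(2)$ for $y > 2$, and let $h_v$ be the solution of $\dot{h} = v(h)$, $h(1) = 1$.
\end{Defn}

The set $\mc{V}$ is a non-empty, convex, compact subset of $C[0,2]$. Fix $v \in \mc{V}$, and write $h = h_v$ and $g = \dot{h}$. Then $h$ is an increasing bijection of $(0, \infty)$, and
\begin{equation}
\label{Slow}
\abs{\dot{g}} \leq K' \eps \min(h, 2) \, g \leq \eta g, \quad \text{where } \eta = 2 K' \eps \leq 0.01.
\end{equation}
So $h$ is a concave exponent, with $b = 0$ and $d\kappa(u) = (g - \dot{g})(u) u^{-2} \,du$. Since $v(y_1) \leq C v(y_2)$ for $y_1 \leq y_2$, for all $x, u > 0$ we have
\begin{equation}
\label{Ratio}
\min(u^\eta, u^{-\eta}) \leq \frac{g(xu)}{g(x)} \leq C \max(1, u^\eta).
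\end{equation}

For $t > 0$, define $x \in (0,1)$, $y$ and $\delta$ by
\begin{equation}
\label{xyd}
x = t (1 - h(x)), \quad y = h(x), \quad \delta = \frac{g(x)}{1 - y} = \frac{t g(x)}{x}.
\end{equation}
Both $x$ and $y$ increase with $t$, and $\delta(t_1) \leq C \delta(t)$ for $t_1 \leq t$. The next lemma says that $X_t$ is concentrated near $x$ when $\delta$ is small.

\begin{Lemma}
\label{Lemma:Concentration}
Suppose $\delta \leq 1$. Then $Y = X_t / x$ has a density $p$, and
\[
p(u) \leq C \delta^{0.95} \frac{e^{-u}}{(1 - u)^2}, \quad \mf{E} \abs{Y_+ - 1} \leq C \delta^{0.9}.
\]
\end{Lemma}

\begin{proof}
The L\'evy measure of $S_t / x$ is $\delta n(u) u^{-2} \,du$, where $n(u) = (g - \dot{g})(xu) / g(x)$. By \eqref{Slow} and \eqref{Ratio},
\[
\tfrac{1}{2} u^\eta \leq n(u) \leq C \quad (u \leq 1), \qquad 0 \leq n(u) \leq C u^\eta \quad (u \geq 1).
\]
Since $\delta \int_0^1 n(u) u^{-1} \,du = \frac{y}{1 - y} - \delta$ and $\frac{t}{x} = \frac{1}{1 - y}$, for $\re \zeta > 0$ we get
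\[
\mf{E} e^{\zeta Y} = e^{\zeta - \delta \Phi(\zeta)}, \quad \Phi(\zeta) = - \zeta + \int_0^\infty \left( 1 - e^{- \zeta u} - \zeta u \mathbf{1}_{u \leq 1} \right) \frac{n(u)}{u^2} \,du.
\]
Here $\abs{\Phi(1)} \leq C$ and $\Phi'' = - Ln$. For $\zeta = 1 + i \xi$, we have $\abs{\Phi'(\zeta)} \leq C \log(2 + \abs{\xi})$ and
\[
\re \Phi(\zeta) = \Phi(1) + \int_0^\infty e^{-u} (1 - \cos \xi u) \frac{n(u)}{u^2} \,du \geq C^{-1} \abs{\xi}^{0.99} - C,
\]
as one sees by restricting the integral to $u \leq 1 / \abs{\xi}$. So $Y$ has a continuous density, given by Fourier inversion. Integrating by parts twice,
\[
(1 - u)^2 p(u) = \frac{1}{2 \pi i} \int_{\re \zeta = 1} e^{\zeta (1 - u)} \left( \delta^2 \Phi'(\zeta)^2 - \delta \Phi''(\zeta) \right) e^{- \delta \Phi(\zeta)} \,d\zeta.
\]
The term containing $\Phi'$ is bounded by
\[
C e^{-u} \delta^2 \int_{\mf{R}} \log^2(2 + \abs{\xi}) \, e^{- \delta \abs{\xi}^{0.99} / C} \,d\xi \leq C \delta^{0.95} e^{-u}.
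\]
The term containing $\Phi''$ equals
\[
\delta \int_0^\infty n(r) p(u + r) \,dr \leq C \delta \int_0^\infty e^r p(u + r) \,dr \leq C \delta e^{-u} \mf{E} e^Y \leq C \delta e^{-u}.
\]
This proves the first estimate. Applying it where $\abs{u - 1} > \delta$, we obtain
\[
\mf{E} \left[ \abs{e^{Y - 1} - 1} ; Y > 0 \right] \leq C \delta + C \delta^{0.95} \log(2 / \delta) \leq C \delta^{0.9}.
\]
Since $\mf{E}[e^{Y - 1} - 1] = O(\delta)$, it follows that $\mf{P}(Y \leq 0) \leq C \delta^{0.9}$. To get the second estimate, note that $\abs{u - 1} \leq C \abs{e^{u-1} - 1}$ for $u > 0$.
\end{proof}

\begin{Lemma}
\label{Lemma:Small}
There is an absolute constant $\delta_0 \in (0, 1/4)$ such that if $\delta \leq \delta_0$, then $M_h(t) > 0$, and $\psi = - \log M_h$ satisfies
\begin{gather*}
\psi(t) = f(y) \left( 1 + O(\delta^{0.9}) \right), \quad \dot{\psi}(t) = \delta \left( 1 + O(\delta^{0.9}) \right), \\
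\abs{\ddot{\psi}(t) / \dot{\psi}(t)} \leq K' \eps y \left( 1 + C \delta^{0.9} \right) + 2 \delta.
\end{gather*}
\end{Lemma}

\begin{proof}
Write $M = M_h$. The substitution $z = tw$ turns \eqref{Contour} into
\[
M(t) = \frac{1}{2 \pi i} \int_{\re z = 1} \exp \left( z - z^2 \int_0^\infty h(tu) e^{-zu} \,du \right) \frac{dz}{z^2}.
\]
As in the preceding proof, the exponential decays faster than any power of $\abs{z}$, locally uniformly in $t$. So we may differentiate twice under the integral. Returning to the variable $w$, we get
\[
\dot{M} = - \frac{1}{2 \pi i} \int e^{tH} \, Lg \,dw, \quad \ddot{M} = \frac{1}{2 \pi i} \int e^{tH} \left( - L\dot{g} + t (w Lg)^2 \right) dw.
\]
Also $g(0+) = 0$ and
\begin{equation}
\label{Variation}
\int_0^u \abs{g'} = \int_0^{h(u)} \abs{v'} \leq C g(u),
\end{equation}
so $w Lg = L(g')$. Extending all functions by zero to $(- \infty, 0]$, we conclude that
\begin{equation}
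\label{Derivatives}
M = (1 - y) \mf{E} Y_+, \quad \dot{M} = - \mf{E} g(X_t), \quad \ddot{M} = - \mf{E} \dot{g}(X_t) + t \, \mf{E} (g' \ast g')(X_t).
\end{equation}

Let $q$ be either $g$ or $\min(h, 2) g$. Then $\abs{\dot{q}} \leq q$, and $q(xu) \leq C q(x)$ for $u \leq 1$. Hence $\abs{q(xu)/q(x) - 1} \leq C \abs{u - 1}$ for all $u \geq 0$, and by Lemma~\ref{Lemma:Concentration}, $\mf{E} q(X_t) = q(x) (1 + O(\delta^{0.9}))$. Thus
\begin{gather*}
M = (1 - y) \left( 1 + O(\delta^{0.9}) \right), \quad - \dot{M} = g(x) \left( 1 + O(\delta^{0.9}) \right), \\
\mf{E} \abs{\dot{g}(X_t)} \leq K' \eps y g(x) \left( 1 + C \delta^{0.9} \right).
\end{gather*}
Now consider the last term in \eqref{Derivatives}. Splitting the convolution at $u/2$ and using \eqref{Slow} and \eqref{Variation}, we get $\abs{(g' \ast g')(u)} \leq C \eps g(u)^2 / u$. So by \eqref{Ratio}, the event $Y \geq 1/2$ contributes at most $C \eps t g(x)^2 / x = C \eps \delta g(x)$. On $(0, x/2)$, the density of $X_t$ is at most $C \delta^{0.95} / x$, while $\int_0^x \abs{g' \ast g'} \leq C g(x)^2$ by \eqref{Variation}. So the event $Y < 1/2$ contributes at most $C \delta^{1.95} g(x)$.

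The second and third claims now follow from $\dot{\psi} = - \dot{M}/M$ and $\ddot{\psi}/\dot{\psi} = \ddot{M}/\dot{M} + \dot{\psi}$. Finally, \eqref{xyd} gives $t \frac{d}{dt} f(y) = \delta / (1 + \delta)$, so that $\dot{\psi} = (1 + O(\delta^{0.9})) \, t \frac{d}{dt} f(y)$. Since $\delta(t_1) \leq C \delta(t)$ for $t_1 \leq t$, after decreasing $\delta_0$ we may integrate this relation over $(0,t)$. This gives the first claim.
\end{proof}

\begin{Prop}
\label{Prop:Local}
Let $c = e^{1/(2 \eps)}$. There is $v \in \mc{V}$ such that $h = h_v$ satisfies
\[
e^{-h(ct)} = M_h(t) \quad \text{for } 0 \leq t \leq R/c, \quad \text{where } h(R) = 2.
\]
\end{Prop}

\begin{proof}
Let $v \in \mc{V}$, and consider the interval of $t$ on which $y \leq 0.9$. There
\[
\delta \leq 10 e^K \eps y^2, \quad \delta^{0.9} \leq C \eps^{0.9} y^{1.8},
\]
and Lemma~\ref{Lemma:Small} applies. So $\psi$ is increasing, and since $f(0.9) > 2$, it reaches the value $2$ at an interior point $t_\ast$. Define $\tilde{v}$ on $[0,2]$ by $\tilde{v}(0) = 0$ and
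\[
\tilde{v}(\psi(t)) = \dot{\psi}(t), \quad 0 < t \leq t_\ast.
\]

We claim that $\tilde{v} \in \mc{V}$. Since $f(y) \geq y + y^2/2$, we have $\psi \geq y + y^2/3$, and so $\sqrt{\psi} \geq \sqrt{y} + y^{3/2}/7$. Since $\delta = v(y)/(1 - y)$,
\[
\abs{\log \frac{\tilde{v}(\psi)}{\eps \psi^2}} \leq \abs{\log \frac{v(y)}{\eps y^2}} + C_0 y^2 + C \delta^{0.9} \leq K \sqrt{y} + (C_0 + 1) y^{3/2} \leq K \sqrt{\psi}.
\]
Similarly,
\[
\abs{\tilde{v}'(\psi)} = \abs{\ddot{\psi}/\dot{\psi}} \leq K' \eps y + 21 e^K \eps y^2 = K' \eps (y + y^2/3) \leq K' \eps \psi.
\]
This proves the claim.

Next, the map $v \mapsto \tilde{v}$ is continuous. Indeed, if $v_n \rightarrow v$, then $h_{v_n} \rightarrow h_v$ locally uniformly, with $h_{v_n}(t) \leq \max(1, t)$. So by \eqref{Contour}, the corresponding functions $\psi_n$ converge to $\psi$ on $(0, t_\ast)$. The relation
\[
\log \frac{t_2}{t_1} = \int_{\psi_n(t_1)}^{\psi_n(t_2)} \frac{dr}{\tilde{v}_n(r)}, \quad 0 < t_1 < t_2 < t_\ast,
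\]
which holds for large $n$, shows that $\tilde{v}$ is the only limit point of $(\tilde{v}_n)$ in the compact set $\mc{V}$.

By Schauder's theorem, $\tilde{v} = v$ for some $v \in \mc{V}$. For this $v$, the functions $\psi(t)$ and $h(Rt/t_\ast)$ solve the same differential equation and agree at $t_\ast$. So they agree on $(0, t_\ast]$, and it remains to compute $R/t_\ast$. As $t \rightarrow 0$, we have $t \frac{d}{dt} (1/h) = - v(h)/h^2 \rightarrow - \eps$ and $x/t \rightarrow 1$. Therefore
\[
\frac{1}{y} - \frac{1}{\psi(t)} = \frac{1}{h(x)} - \frac{1}{h(Rt/t_\ast)} \rightarrow \eps \log \frac{R}{t_\ast}.
\]
By Lemma~\ref{Lemma:Small}, the left-hand side equals $1/y - 1/f(y) + O(y^{0.8})$, which tends to $1/2$. Thus $R/t_\ast = c$.
\end{proof}

\subsection{Extension to the half-line}

For large $t$, the function $M_h$ is no longer close to $1 - h$. After rescaling, it is close to the function $N$ in the next lemma. The contour in the proof is the one which parametrizes the Dykema-Haagerup law; see \cite{DH}, and \cite{HSW} for its relation to free stable laws.

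\begin{Lemma}
\label{Lemma:Limit}
Let $\gamma_0$ be Euler's constant, $\Psi_0(w) = w (\log w + \gamma_0)$, and $a_0 = e^{-1 - \gamma_0}$ the critical point of $\Psi_0$. Then
\[
N(T) = \frac{1}{2 \pi i T} \int_{\re w = a_0} e^{T \Psi_0(w)} \,\frac{dw}{w^2}
\]
satisfies $N > 0$ and $(\log N)'' > 0$ on $(0, \infty)$.
\end{Lemma}

\begin{proof}
For $\re w \leq a_0$ and large $\abs{w}$, we have $\re \Psi_0(w) \leq 0$. So the line can be deformed, in the plane slit along $(-\infty, 0]$, into the curve
\[
w(\theta) = \exp(- \gamma_0 - \theta \cot \theta + i \theta), \quad - \pi < \theta < \pi.
\]
On this curve $\Psi_0 = - \lambda(\theta)$, where $\lambda(\theta) = \abs{w(\theta)} \theta / \sin \theta$ is even and increases to infinity on $(0, \pi)$. Using $w^{-2} \,dw = d(-1/w)$ and integrating by parts, we get
\[
N(T) = \frac{1}{\pi T} \int_0^\pi e^{- T \lambda(\theta)} \,d \left( \frac{\sin \theta}{\abs{w(\theta)}} \right) = \frac{1}{\pi} \int_0^\pi e^{- T \lambda(\theta)} \frac{\sin \theta}{\abs{w(\theta)}} \,d\lambda(\theta).
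\]
Thus $N$ is the Laplace transform of a non-zero positive measure without atoms. The result follows from the Cauchy-Schwarz inequality.
\end{proof}

\begin{Prop}
\label{Prop:Concave}
Let $v \in \mc{V}$ and $h_v(R) = 2$. Let $h$ be any concave exponent which agrees with $h_v$ on $[0,R]$. Then $M_h > 0$, and $- \log M_h$ is a concave exponent.
\end{Prop}

\begin{proof}
Since $M_h \leq 1$, and a non-negative concave function on the half-line is non-decreasing, it suffices to prove that $M_h > 0$ and $(\log M_h)'' > 0$ on $(0, \infty)$. Let $\eps_1 = v(1)$, which is comparable to $\eps$, and let $T = \eps_1 t$. We keep the notation $g, x, \delta$ for the quantities associated with $h_v$, and consider three ranges of $T$.

\emph{Small $T$.} Let $x_0 \in (0,1)$ be an absolute constant. If $x \leq x_0$, then by \eqref{Ratio}, for small $\eps$,
\[
1 - h(x) \geq \int_{x_0}^1 g(u) \,\frac{du}{u} \geq \frac{\eps_1}{2} \log \frac{1}{x_0}.
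\]
Since $g(x) \leq C \eps_1$, we can choose $x_0$ so that this implies $\delta \leq \delta_0$. If $x \geq x_0$, then $\delta \leq C T / x_0$. So there is an absolute $T_0 > 0$ such that $\delta \leq \delta_0$ whenever $T \leq 2 T_0$. Moreover $\log R = \int_1^2 dr / v(r) \geq 1 / (C \eps)$, so that $t < R$ in this range. By Corollary~\ref{Cor:Causal}, $M_h(t) = M_{h_v}(t)$. Lemma~\ref{Lemma:Small} now gives $M_h > 0$ and $t^2 \psi'' = \ddot{\psi} - \dot{\psi} < 0$.

For the other two ranges, write $\chi = (h - 1)/\eps_1$ and
\[
\Psi(w) = H(w)/\eps_1 = - w^2 L\chi(w).
\]
All limits as $\eps \rightarrow 0$ below are uniform in $v$ and $h$. By \eqref{Slow}, $\chi(u) \rightarrow \log u$. Also $\abs{\chi(u)} \leq C \abs{\log u}$ for $u \leq 1$ by \eqref{Ratio}, and $0 \leq \chi(u) \leq u$ for $u \geq 1$ by concavity. Therefore $\Psi \rightarrow \Psi_0$ locally uniformly in the right half-plane, and $\Psi$ has a real critical point $a \rightarrow a_0$.

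Let $P(\xi) = \Psi(a + i \xi) - \Psi(a)$. By \eqref{Bernstein}, $\abs{\Psi^{(j)}(a + i \xi)} \leq \abs{\Psi^{(j)}(a)} \leq C$ for $j = 2, 3$. So
\begin{equation}
\label{P1}
\abs{P(\xi)} \leq C \xi^2, \quad P(\xi) = - \tfrac{1}{2} \Psi''(a) \xi^2 + O(\abs{\xi}^3).
\end{equation}
Since $d\kappa(u) \geq \frac{1}{2} \eps_1 u^{\eta - 2} \,du$ on $(0,1)$,
\begin{equation}
\label{P2}
\re P(\xi) = - \frac{1}{\eps_1} \int_0^\infty e^{-au} (1 - \cos \xi u) \,d\kappa(u) \leq - C^{-1} \min(\xi^2, \abs{\xi}^{1/2}).
\end{equation}
Formula \eqref{Contour} becomes
\[
M_h(T/\eps_1) = \frac{\eps_1}{T} e^{T \Psi(a)} J(T), \quad J(T) = \frac{1}{2 \pi} \int_{\mf{R}} \frac{e^{T P(\xi)}}{(a + i \xi)^2} \,d\xi.
\]

\emph{Large $T$.} Differentiate $J$ under the integral and substitute $\xi = r / \sqrt{T}$. By \eqref{P1}, \eqref{P2} and dominated convergence, as $T \rightarrow \infty$,
\[
T^{1/2} J(T) \rightarrow A, \quad T^{3/2} J'(T) \rightarrow - \tfrac{1}{2} A, \quad T^{5/2} J''(T) \rightarrow \tfrac{3}{4} A,
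\]
uniformly in $\eps$, $v$ and $h$. Here $A = a^{-2} (2 \pi \Psi''(a))^{-1/2} \geq C^{-1}$. Hence
\[
T^2 \frac{d^2}{dT^2} \log M_h(T/\eps_1) \rightarrow \frac{3}{2}.
\]
So both required inequalities hold for $T \geq T_1$, where $T_1$ is an absolute constant.

\emph{Intermediate $T$.} By the same bounds, as $\eps \rightarrow 0$, the function $\eps_1^{-1} M_h(T/\eps_1)$ converges to $N(T)$ in $C^2[T_0, T_1]$. By Lemma~\ref{Lemma:Limit}, both inequalities hold on this interval for small $\eps$.
\end{proof}

\begin{Thm}
\label{Thm:Types}
There is $c_0 > 1$ such that for every $c \geq c_0$, there exists a symmetric $\mu \in \mc{ID}^\ast$ with
\[
\Lambda(\mu) = D_c \mu.
\]
Its exponent is concave, and $h(t) \sim 2 \log c / \log(1/t)$ as $t \rightarrow 0$. In particular, $\mu$ is neither a point mass nor a Cauchy law. Different values of $c$ give different types.
\end{Thm}

\begin{proof}
Let $\eps = 1 / (2 \log c)$, and take $v$ and $R$ from Proposition~\ref{Prop:Local}. Define
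\[
h_0 = h_v, \quad h_{n+1}(t) = - \log M_{h_n}(t/c).
\]
Then $h_1 = h_0$ on $[0,R]$. By induction, using Proposition~\ref{Prop:Concave} and Corollary~\ref{Cor:Causal}, each $h_n$ is a well-defined concave exponent, and $h_{n+1} = h_n$ on $[0, c^n R]$. So the sequence stabilizes on every bounded interval. Its limit $h$ is a concave exponent with $e^{-h(ct)} = M_h(t)$ for all $t$, which says that $\Lambda(\mu) = D_c \mu$.

The asymptotics of $h$ follow from $t \frac{d}{dt} (1/h) \rightarrow - \eps$. Finally, since $\Lambda$ commutes with affine maps, $c$ is determined by the type of $\mu$.
\end{proof}

\begin{Cor}
Let $\mu$ be as in Theorem~\ref{Thm:Types}.
\begin{enumerate}
\item
$\mu \in \mc{ID}^\ast \cap \mc{ID}^\boxplus$, and $\Lambda^n(\mu) = D_{c^n} \mu$ is defined for all $n \in \mf{Z}$.
\item
$\rho_n^{\ast k_n} \rightarrow \mu$ if and only if $(D_{1/c} \rho_n)^{\boxplus k_n} \rightarrow \mu$. In particular, the classical and free domains of partial attraction of $\mu$ coincide.
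\end{enumerate}
\end{Cor}

\begin{proof}
Combine the theorem with \eqref{BP} and the fact that $\Lambda$ commutes with dilations.
\end{proof}

\section{Fixed points}
\label{Section:Fixed}

\subsection{The line}

Let $h$ be the exponent of an arbitrary $\mu \in \mc{ID}^\ast$. As $w \rightarrow + \infty$,
\[
\frac{\beta(w)}{w} = \int_0^\infty h(u/w) e^{-u} \,du \rightarrow 0.
\]
Fix $w_0$ such that $\abs{\beta(w)} \leq w/4$ for $w \geq w_0$, and denote
\[
Q(z) = e^{-z} - 1 + z, \quad E_w(t) = Q \bigl( h(t) - t \beta(w) \bigr) e^{-wt}.
\]
Note that $Q(z) > 0$ for real $z \neq 0$.

\begin{Prop}
\label{Prop:Identity}
For $w_1 > w \geq w_0$,
\begin{equation}
\label{Difference}
\int_0^\infty \bigl( E_w(t) - E_{w_1}(t) \bigr) \frac{dt}{t} = \int_{H(w)}^{H(w_1)} L(e^{-h} - M_h)(s) \,ds.
\end{equation}
If $h$ is real, then, with both sides in $[0, \infty]$,
\begin{equation}
\label{Identity}
\int_0^\infty E_w(t) \,\frac{dt}{t} = \lim_{r \rightarrow \infty} \int_{H(w)}^r L(e^{-h} - M_h)(s) \,ds.
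\end{equation}
\end{Prop}

\begin{proof}
Since $E_w(t) = e^{-h(t) - t H(w)} + (h(t) - t \beta(w) - 1) e^{-wt}$,
\[
\frac{1}{t} \frac{\partial E_w(t)}{\partial w} = H'(w) \left( e^{-wt} - e^{-h(t) - t H(w)} \right) - \bigl( h(t) - t \beta(w) \bigr) e^{-wt}.
\]
Integrate over $t$. The last term gives zero by the definition of $\beta$. Since $1/w = LM_h(H(w))$ by Lemma~\ref{Lemma:H}, the result is $- H'(w) L(e^{-h} - M_h)(H(w))$. Integrating over $w$ gives \eqref{Difference}.

Now let $w_1 \rightarrow \infty$. For $r \in \{w, w_1\}$ and $t \leq 1/w_1$,
\[
\abs{E_r(t) - Q(h(t))} \leq C t \bigl( \abs{\beta(r)} + r \abs{Q(h(t))} \bigr).
\]
So the part of the left-hand side of \eqref{Difference} over $(0, 1/w_1)$ tends to zero. Also, by dominated convergence,
\[
\int_{1/w_1}^\infty E_{w_1}(t) \,\frac{dt}{t} = \int_1^\infty Q \left( h(u/w_1) - u \frac{\beta(w_1)}{w_1} \right) e^{-u} \,\frac{du}{u} \rightarrow 0.
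\]
For real $h$ we have $E_w \geq 0$, and \eqref{Identity} follows by monotone convergence.
\end{proof}

\begin{Remark}
The right-hand side of \eqref{Identity} is the difference of the logarithmic potentials of $\Lambda(\mu)$ and $\mu$, when these are finite. For compactly supported measures, the logarithmic potentials of $\mu_1 \ast \mu_2$ and $\mu_1 \boxplus \mu_2$ at real points beyond the support were compared by Arizmendi and Johnston \cite{AJ}. Hein\"avaara \cite{Heinavaara} extended their inequality to all test functions with a non-negative fourth derivative. Formula \eqref{Identity} is a comparison of the same kind, with an exact remainder and no moment assumptions.
\end{Remark}

\begin{Thm}
\label{Thm:Symmetric}
Let $\mu \in \mc{ID}^\ast$ be symmetric, $\mu \neq \delta_0$, and suppose $\Lambda(\mu) = D_c \mu$ with $c > 0$. Then $c \geq 1$, and $c = 1$ if and only if $\mu$ is a Cauchy law.
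\end{Thm}

\begin{proof}
For $s > 0$,
\[
L(e^{-h} - M_h)(s) = \int_{\mf{R}} \left( \frac{s}{s^2 + x^2} - \frac{s}{s^2 + c^2 x^2} \right) d\mu(x)
\]
has the sign of $c - 1$. So \eqref{Identity} gives $c \geq 1$. If $c = 1$, it gives $E_w \equiv 0$, that is, $h(t) = t \beta(w)$ for all $t$. Thus $\mu$ is a Cauchy law. Conversely, if $h$ is linear, then $\beta$ is constant and $M_h = e^{-h}$ by \eqref{Contour}.
\end{proof}

\begin{Thm}
\label{Thm:Other}
Let $\mu$ be a fixed point of $\Lambda$.
\begin{enumerate}
\item
If $\mu$ is supported on a half-line, it is a point mass.
\item
If $\mu$ is in the domain of attraction of a non-degenerate stable law, that law is a Cauchy law. In particular, if $\mu$ has finite variance, it is a point mass.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) We may assume that $\mu$ is supported on $[0, \infty)$. For this part only, let $h$ be the Laplace exponent of $\mu$,
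\[
\int e^{-tx} \,d\mu(x) = e^{-h(t)}, \quad h(t) = bt + \int_0^\infty (1 - e^{-tx}) \,d\nu(x),
\]
and define $\beta$, $H$ and $E_w$ from it as before. The Voiculescu transform of $\mu = \Lambda(\mu)$ is $\phi(z) = b + \int_0^\infty \frac{zx}{z - x} \,d\nu(x)$. It is analytic off $[0, \infty)$, it is $o(z)$ at infinity in the closed left half-plane, and $\phi(-w) = \beta(w)$. So the identity $G_\mu(z + \phi(z)) = 1/z$ continues from large imaginary $z$ to large negative $z$, where it reads $L(e^{-h})(H(w)) = 1/w$. The proof of Proposition~\ref{Prop:Identity} now applies with $M_h$ replaced by $e^{-h}$, and gives $E_w \equiv 0$. So $h$ is linear, and $\mu$ is a point mass.

(2) Let $h$ again be the exponent of $\mu$. By assumption, there are $a_n \rightarrow \infty$ and real $b_n$ such that the exponents $h_n(u) = n h(u/a_n) + i b_n u$ converge locally uniformly to a stable exponent $h_\infty$, of some index $q \in (0,2]$. Then $\abs{h_n(u)} \leq C (1 + u^2)$, so the corresponding functions $\beta_n$ converge to $\beta_\infty$. For $r \in \{1, 2\}$,
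\[
n^2 E_{r a_n}(u/a_n) = n^2 Q \left( \frac{h_n(u) - u \beta_n(r)}{n} \right) e^{-ru} \rightarrow \frac{1}{2} \bigl( h_\infty(u) - u \beta_\infty(r) \bigr)^2 e^{-ru}.
\]
For $u \leq 1$, the difference of these expressions for $r = 1$ and $r = 2$ is $O(u)$, uniformly in $n$. For $u \geq 1$, each of them is $O(u^4 e^{-u/2})$, since $\abs{Q(z)} \leq \abs{z}^2 \max(1, e^{- \re z})$ and $\re h \geq 0$. So we may pass to the limit in \eqref{Difference}, whose right-hand side vanishes, with $w = a_n$ and $w_1 = 2 a_n$. We get $I(1) = I(2)$, where
\[
I(r) = \int_0^\infty \bigl( h_\infty(u) - u \beta_\infty(r) \bigr)^2 e^{-ru} \,\frac{du}{u}.
\]
Up to a complex multiple of $u$, the function $h_\infty(u)$ equals $\lambda u^q$ if $q \neq 1$, and $\lambda u \log u$ if $q = 1$, for some $\lambda \in \mf{C}$. Hence $h_\infty(u) - u \beta_\infty(r) = \lambda r^{-q} \ell(ru)$, where $\ell(u)$ is $u^q - \Gamma(q + 1) u$, respectively, $u \log u - \Gamma'(2) u$. Thus
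\[
I(r) = \lambda^2 r^{-2q} \int_0^\infty \ell(u)^2 e^{-u} \,\frac{du}{u}.
\]
Since $\ell$ is real and non-zero, $\lambda = 0$. So $h_\infty$ is linear, and the limit is a Cauchy law.
\end{proof}

\subsection{The circle}

For complex $h$, the function $E_w$ has no sign, and $Q$ has non-zero roots. It has infinitely many, since otherwise, by Hadamard's theorem, it would be a polynomial times an exponential. We now show that each sufficiently large root gives rise to fixed points on the circle.

\begin{Lemma}
\label{Lemma:Sequence}
Let $k_1$ be a root of $Q$ of sufficiently large modulus. There are complex numbers $k_n = O(n^{-2})$, $n \geq 2$, such that $k(z) = \sum_{j \geq 1} k_j z^j$ satisfies
\begin{equation}
\label{Discrete}
\frac{1}{n} [z^{n-1}] \frac{e^{-n k(z)}}{(1 - z)^2} = \exp \Bigl( - \sum_{j < n} (n - j) k_j \Bigr), \quad n \geq 1.
\end{equation}
Here $[z^m]$ denotes the coefficient of $z^m$.
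\end{Lemma}

\begin{proof}
Let $(k_j)_{j \geq 2}$ range over the product $\mc{B}$ of closed unit disks. Denote the left-hand side of \eqref{Discrete} by $A_n$. Substituting $z = - u / k_1$, we get $A_n = (-k_1)^{n-1} B_n$, where
\[
B_n = \frac{1}{2 \pi i n} \oint \left( \frac{e^{U(u)}}{u} \right)^n \frac{du}{(1 + u/k_1)^2}, \quad U(u) = u - \sum_{j \geq 2} k_j (- u/k_1)^j.
\]
As $\abs{k_1} \rightarrow \infty$, $U(u) \rightarrow u$ uniformly for $\abs{u} \leq 2$ and uniformly on $\mc{B}$. So the equation $u U'(u) = 1$ has a root $u_0$ close to $1$. The function
\[
\theta \mapsto U(u_0 e^{i \theta}) - U(u_0) - i \theta, \quad \abs{\theta} \leq \pi,
\]
has a double zero at $0$, and is close to $e^{i \theta} - 1 - i \theta$ together with its derivatives. In particular, its real part is at most $- \theta^2 / 8$. Laplace's method on the circle $\abs{u} = \abs{u_0}$ gives
\[
B_n = d_0 \left( \frac{e^{U(u_0)}}{u_0} \right)^n n^{-3/2} \left( 1 + \frac{d_1}{n} + O(n^{-2}) \right),
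\]
where $d_0$, $1/d_0$, $d_1$ and the implied constant are bounded uniformly in $k_1$ and on $\mc{B}$. Therefore for some absolute $n_0$, the numbers
\[
\tilde{k}_n = - \Log \frac{B_{n+1} B_{n-1}}{B_n^2}
\]
are defined for $n \geq n_0$ and satisfy $\abs{\tilde{k}_n} \leq C n^{-2} \leq 1$. For each fixed $n \geq 1$, as $\abs{k_1} \rightarrow \infty$,
\[
B_n \rightarrow \frac{n^{n-1}}{n!}, \quad \frac{B_{n+1}}{B_n} \rightarrow \left( 1 + \frac{1}{n} \right)^{n-1} \in [1, e).
\]
So for large $\abs{k_1}$, the numbers $\tilde{k}_n$ are also defined for $2 \leq n < n_0$, with $\abs{\tilde{k}_n} \leq 1$.

Each $\tilde{k}_n$ is a continuous function of finitely many $k_j$. So $(k_n) \mapsto (\tilde{k}_n)$ is a continuous self-map of $\mc{B}$ in the product topology, and has a fixed point by the Schauder-Tychonoff theorem. At this point,
\[
A_{n+1} A_{n-1} = e^{-k_n} A_n^2 \quad (n \geq 2), \quad A_1 = 1, \quad A_2 = 1 - k_1 = e^{-k_1}.
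\]
The right-hand side of \eqref{Discrete} satisfies the same recursion with the same initial values.
\end{proof}

\begin{Thm}
\label{Thm:Circle}
There is a finite measure $\sigma$ on $\mf{T}$, with a continuous non-constant density, such that
\[
\nu_\boxtimes^{1, \sigma} = \nu_\circledast^{1, \sigma}.
\]
This law is neither a point mass nor a Poisson kernel. It equals both $W(\mu)$ and $W(\Lambda(\mu))$ for some $\mu \in \mc{ID}^\ast$.
\end{Thm}

\begin{proof}
Take $(k_j)$ from Lemma~\ref{Lemma:Sequence}, and any $b \geq \sum_j \abs{k_j}$. Let $\sigma$ have the density $b + \re k(\bar{\zeta})$ with respect to the normalized Haar measure. Then $\sigma(\mf{T}) = b$ and $2 \int \zeta^j \,d\sigma = k_j$ for $j \geq 1$. Define
\[
h(t) = bt + \sum_{j \geq 1} k_j (t - j)_+, \quad \text{so that} \quad \beta(w) = w^2 Lh(w) = b + k(e^{-w}).
\]
The function $\beta$ is bounded and has non-negative real part. By the Nevanlinna representation, $-i \beta(-iz)$ has the form of $\phi_\rho$ in \eqref{Free-LK}. So by Lemma~\ref{Lemma:H} and the uniqueness of the Laplace transform, $h$ is the exponent of some $\mu \in \mc{ID}^\ast$.

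As a function of $n$, the integral in \eqref{Circle-classical} takes the values $0$ and $-b$ at $n = 0$ and $n = 1$, and has second difference $- k_n$ for $n \geq 1$. So it equals $-h(n)$, and $W(\mu) = \nu_\circledast^{1, \sigma}$.

Let $\rho = \Lambda(\mu)$. Since $\phi_\rho$ is $2 \pi$-periodic, the uniqueness in Lemma~\ref{Lemma:H} gives $F_\rho(z + 2 \pi) = F_\rho(z) + 2 \pi$. By \eqref{Wrapping}, $\Sigma_{W(\rho)}(z) = e^{b + k(z)}$. Comparing with \eqref{Circle-free}, we get $W(\rho) = \nu_\boxtimes^{1, \sigma}$. Since $k_1 \neq 0$, the $\Sigma$-transform of this law is not constant.

Finally, expand $e^{-n k(e^{-w})}$ in powers of $e^{-w}$ in \eqref{Contour}. By \eqref{Discrete}, for $n \geq 1$,
\[
M_h(n) = \frac{e^{-bn}}{n} \sum_{j = 0}^{n-1} (n - j) [z^j] e^{-n k(z)} = \frac{e^{-bn}}{n} [z^{n-1}] \frac{e^{-n k(z)}}{(1 - z)^2} = e^{-h(n)}.
\]
So $W(\rho)$ and $W(\mu)$ have the same moments, and therefore coincide.
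\end{proof}

\end{document}
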